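\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\xx{{\bf x}} \def\tx{\tilde{\bf x}}
\def\g{\gamma} \def\l{\lambda} \def\o{\omega} \def\k{\kappa}
\def\e{\varepsilon} \def\G{\Gamma} \def\vr{\varrho} \def\bl{\bar\lambda}
\def\BB{\mathcal B} \def\CC{\mathcal C} \def\DD{\mathcal D} \def\KK{\mathcal K}
\def\LL{\mathcal L} \def\MM{\mathcal M} \def\YY{\mathcal Y} \def\ZZ{\mathcal Z}
\def\VV{\mathbb V} \def\EE{\mathsf E} \def\UU{\mathsf U}

\begin{document}

\title{Response functions and critical exponents of\\
one-dimensional Fermi systems: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benfatto, Falco and Mastropietro proved that weakly repulsive spinning fermions
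on a chain, away from half filling, have ground state correlations which decay
with anomalous exponents and logarithmic corrections, and which are Borel
summable in the coupling. Their proof rests on the vanishing of the Beta
function, derived in a second paper from the ultraviolet limit of an auxiliary
field theory. We give a self-contained proof with no auxiliary model. We use a
renormalization map which commutes exactly with infinitesimal shifts of the
Fermi points. There are twice as many shifts as expanding directions, and this
excess forces the Beta function to vanish. The rest follows from a single scale
bound and elementary complex analysis.
\end{abstract}

\section{Main Results}
\subsection{Introduction}

In one dimension an arbitrarily weak interaction changes the long distance
behavior of a Fermi gas: the correlations acquire exponents which vary with the
coupling. This can be seen explicitly in the Luttinger model \cite{ML}, and
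Haldane \cite{Ha} argued that it is a general phenomenon. Fermions with spin have
in addition a backscattering coupling. If it is repulsive it flows to zero, but
slowly enough to leave logarithmic factors in the response functions \cite{So}.

The main obstacle to a proof is that the other marginal couplings must stay small
on all scales. This requires a cancellation at every order of perturbation
theory, known as the vanishing of the Beta function. For spinless fermions it was
first deduced from the exact solution of the Luttinger model \cite{BGPS}, and
later from anomalous Ward identities combined with Schwinger--Dyson equations
\cite{BM}. The Hubbard model was treated in \cite{Ma}. Benfatto, Falco and
Mastropietro \cite{BFM1} then obtained the asymptotics of the response functions
and their Borel summability for general short range interactions. They take the
cancellation from a companion paper \cite{BFM2}, which constructs a continuum
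model with nonlocal interaction, removes its ultraviolet cutoff and controls the
corrections to its Ward identities and Schwinger--Dyson equations.

Here we prove the theorem of \cite{BFM1} by a direct argument. Without
backscattering, each of the four species (two Fermi points, two spins) has a
conserved charge, so its energy-momentum can be shifted independently. These
eight shifts commute with the renormalization map, up to the scale factor. Only
four directions expand, namely the chemical potentials. Hence a four dimensional
space of shifts produces no chemical potential, and this space cannot change from
one scale to the next. One tadpole integral, the chiral anomaly, shows that the
space determines the marginal couplings. So they do not flow. The argument,
given in \S\ref{s:beta}, involves a single renormalization step.

The remaining parts are also shorter. There are no trees with scale labels. The
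ultraviolet integration is done in one step. The counterterm is fixed by
Rouch\'e's theorem, limits are taken by Vitali's theorem, and the Fermi momentum
is determined without differentiating the expansion.

Several ingredients are borrowed. That the conservation laws at the two Fermi
points protect the couplings is the physical argument of \cite{MD}, and the role
of the anomaly was made precise in \cite{BM}. The shifts are redundant
perturbations in the sense of Wegner \cite{We}. The cutoff dependent field
operators that we use to represent them come from the exact renormalization group
literature \cite{IIS,Son}. We have not found the counting argument above in
earlier work. Fermionic renormalization as a map of a Banach space goes back to
\cite{GK}, see also \cite{SW,GMR}, and Wick ordered effective potentials are used
in \cite{Sa}. The parity argument in the backscattering coupling is from
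\cite{Ma,BFM1}, and the route to Borel summability is from \cite{Le}. Apart from
textbook facts, we use without proof only the Brydges--Battle--Federbush formula
and the determinant bound of Pedra and Salmhofer \cite{PS}. Both are stated below.

\subsection{Extended Hubbard Model and Physical Observables}

Let $a^\pm_{x,s}$, $s=\pm$, be fermion operators on a ring of $L$ sites, let
$n_x=\sum_s a^+_{x,s}a^-_{x,s}$, and put
\begin{equation}
H=-\frac12\sum_{x,s}(a^+_{x,s}a^-_{x+1,s}+a^+_{x,s}a^-_{x-1,s})
+\bar\mu\sum_x n_x+\l\sum_{x,x'}v_L(x-x')n_xn_{x'} .
\end{equation}
Here $v$ is real, even and exponentially decaying on $\mathbb Z$, and $v_L$ is the
$L$-periodic function equal to $v$ for $-[L/2]\le x\le[(L-1)/2]$. We write
$\hat v(p)=\sum_xv(x)e^{ipx}$, $\xx=(x,x_0)$ and
$a^\pm_{\xx,s}=e^{x_0H}a^\pm_{x,s}e^{-x_0H}$. The charge, spin, singlet and triplet
densities are
\begin{align*}
\rho^C_\xx&=\sum_sa^+_{\xx,s}a^-_{\xx,s},&
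\rho^{S_i}_\xx&=\sum_{s,s'}a^+_{\xx,s}\sigma^{(i)}_{s,s'}a^-_{\xx,s'},\\
\rho^{SC}_\xx&=\frac12\sum_{s,\epsilon=\pm}s\,a^\epsilon_{\xx,s}a^\epsilon_{\xx,-s},&
\rho^{TC_i}_\xx&=\frac12\sum_{s,s',\epsilon=\pm}a^\epsilon_{\xx,s}
\tilde\sigma^{(i)}_{s,s'}a^\epsilon_{\xx+(1,0),s'},
\end{align*}
where $\sigma^{(i)}$ are the Pauli matrices, $\tilde\sigma^{(1)}={\rm diag}(1,0)$,
$\tilde\sigma^{(2)}=\sigma^{(1)}$ and $\tilde\sigma^{(3)}={\rm diag}(0,1)$. Let
$\langle\cdot\rangle$ be the Gibbs state at inverse temperature $\beta$, let $\bf T$
be time ordering, and let a semicolon denote truncation. With
$\lim=\lim_{\beta\to\infty}\lim_{L\to\infty}$, we study
\[
E=-\lim\frac{\log{\rm Tr}\,e^{-\beta H}}{\beta L},\qquad
S_2(\xx)=\lim\langle{\bf T}a^-_{\xx,s}a^+_{{\bf 0},s}\rangle,\qquad
\Omega_\alpha(\xx)=\lim\langle{\bf T}\rho^\alpha_\xx;\rho^\alpha_{\bf 0}\rangle .
\]
Spin rotations give $\Omega_{S_i}=\Omega_{S_3}$ and
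$\Omega_{TC_i}=\tau_i\Omega_{TC_2}$, with $\tau_1=\tau_3=\frac12$ and $\tau_2=1$. So
it suffices to consider $\alpha=C,S_3,SC,TC_2$.

\subsection{The non interacting case}

Let $\l=0$, $\bar\mu=\cos p_F$, $v_F=\sin p_F$ and $\tx=(x,v_Fx_0)$. The two-point
function is the Fourier transform of $(-ik_0+e(k))^{-1}$, where
$e(k)=\cos p_F-\cos k$. Expanding at $k=\pm p_F$ gives
\begin{equation}\label{free1}
S_2(\xx)=\sum_{\o=\pm}\frac{e^{-i\o p_Fx}}{2\pi(v_Fx_0+i\o x)}+O(|\xx|^{-2})
=\frac{\bar S_0(\xx)}{|\tx|}+O(|\xx|^{-2}),
\end{equation}
where we define
\[
\bar S_0=\frac{v_Fx_0\cos p_Fx-x\sin p_Fx}{\pi|\tx|},\qquad
\bar\Omega_0=\frac{v_F^2x_0^2-x^2}{|\tx|^2}.
\]
By the Wick rule, up to $O(|\xx|^{-3})$,
\begin{equation}\label{free2}
\Omega_C=\Omega_{S_i}=\frac{\bar\Omega_0+\cos2p_Fx}{\pi^2|\tx|^2},\quad
\Omega_{SC}=-\frac{\bar\Omega_0\cos2p_Fx+1}{\pi^2|\tx|^2},\quad
\Omega_{TC_i}=-\frac{\tau_iv_F^2}{\pi^2|\tx|^2}.
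\end{equation}

\subsection{The interacting case}

\begin{theorem}\label{th}
Let $0<|\bar\mu|<1$ and $\hat v(2\arccos\bar\mu)>0$. There are $\l_0>0$ and a
continuous function $p_F(\bar\mu,\l)=\arccos\bar\mu+O(\l)$, with
$p_F\ne0,\pi/2,\pi$ and $\hat v(2p_F)>0$, such that the following holds for
$0\le\l\le\l_0$. The limits $E$, $S_2$, $\Omega_\alpha$ exist. Put $v_F=\sin p_F$ and
$L(\xx)=1+2\l\hat v(2p_F)(\pi v_F)^{-1}\log|\xx|$. For $|\tx|\ge2$,
\begin{equation}\label{mainS}
S_2(\xx)=[\bar S_0+R_2]\frac{L(\xx)^{\zeta_z}}{|\tx|^{1+\eta}}+O(|\xx|^{-2})
\end{equation}
and, up to $O(|\xx|^{-3})$,
\begin{equation}\label{mainO}
\begin{aligned}
\Omega_\alpha&=\frac{\bar\Omega_0+R_\alpha}{\pi^2|\tx|^2}
+\cos(2p_Fx)\frac{L(\xx)^{\zeta_\alpha}}{\pi^2|\tx|^{2X_\alpha}}[1+\tilde R_\alpha],
&&\alpha=C,S_i,\\
\Omega_\alpha&=-[\bar\Omega_0+\tilde R_\alpha]\cos(2p_Fx)
\frac{L(\xx)^{\tilde\zeta_\alpha}}{\pi^2|\tx|^{2\tilde X_\alpha}}
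-\frac{L(\xx)^{\zeta_\alpha}}{\pi^2|\tx|^{2X_\alpha}}[1+R_\alpha],&&\alpha=SC,\\
\Omega_\alpha&=-\tau_iv_F^2\frac{L(\xx)^{\zeta_\alpha}}{\pi^2|\tx|^{2X_\alpha}}[1+R_\alpha],
&&\alpha=TC_i .
\end{aligned}
\end{equation}
The functions $R_2,R_\alpha,\tilde R_\alpha$ are continuous in $(\l,\xx)$ and bounded
by $C\l\log(1/\l)$. The critical exponents are continuous in $\l$. With
$c=(2\hat v(0)-\hat v(2p_F))/(2\pi v_F)$,
\begin{equation}\label{expo}
\eta=c^2\l^2+O(\l^3),\qquad X_{C},X_{S_i}=1-c\l+O(\l^2),\qquad
X_{SC},X_{TC_i}=1+c\l+O(\l^2),
\end{equation}
and $\tilde X_{SC}=1+O(\l^2)$. The exponents of $L(\xx)$ may depend on $\xx$. They
satisfy $|\tilde\zeta_{SC}|\le C\l$ and $|\zeta_\alpha-\bar\zeta_\alpha|\le C\l$, where
$\bar\zeta_z=0$, $\bar\zeta_C=\bar\zeta_{SC}=-\frac32$ and
$\bar\zeta_{S_i}=\bar\zeta_{TC_i}=\frac12$.

Finally, fix such a $p_F$ and $\delta\in(0,\pi/2)$, and let
$\bar\mu=\cos p_F+\nu(\l)$ be the chemical potential which produces this Fermi
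momentum. There is $\e>0$ such that $\nu$, $E$, $S_2(\xx)$ and $\Omega_\alpha(\xx)$ are
analytic in
\[
D_{\e,\delta}=\{\l\in\mathbb C:\ 0<|\l|<\e,\ |\arg\l|<\pi-\delta\},
\]
continuous in its closure, and Borel summable at $\l=0$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item This is Theorem 1.1 of \cite{BFM1}. The remainders are slightly better,
since $\l\log(1/\l)\le C_\vartheta\l^{1-\vartheta}$ for all $\vartheta>0$. We have
corrected the printed form of $\bar S_0$ and inserted the factors $\tau_i$. Both
changes are forced by the case $\l=0$.
\item The inequality $\eta/\l^2>0$ stated in \cite{BFM1} follows from \eqref{expo}
when $c\ne0$ at $\l=0$, in particular for the Hubbard model. Some admissible
potentials have $c=0$. For them $\eta/\l^2\to0$, so the inequality fails at
$\l=0$, and we make no claim on the sign for $\l>0$.
\item Analyticity is meant at fixed $p_F$. This is also the sense in which it is
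proved in \cite{BFM1}, whose expansion requires a real $p_F$. We do not claim
analyticity at fixed $\bar\mu$.
\end{enumerate}

\section{RG Analysis for the extended Hubbard Model}

We write $\bar\mu=\cos p_F+\nu$ and let $p_F$ range over a compact interval
$I\subset(0,\pi)\setminus\{\pi/2\}$ on which $\hat v(2p_F)>0$. All bounds are uniform
in $I$. We divide $H$ by $v_F$, so that space-time points become
$y=(y_0,y_1)=(v_Fx_0,x)$.

\subsection{Functional integrals and norms}

Let $\psi^\pm(y)$ be Grassmann fields with finitely many components. We treat
$\psi^-$ and $\partial^-=\delta/\delta\psi^+$ as columns, and $\psi^+$ and
$\partial^+=-\delta/\delta\psi^-$ as rows. Thus
$\psi^+A\psi^-=\iint\psi^+(y)A(y-y')\psi^-(y')$. A convolution operator is identified
with its symbol, $A(y)=(2\pi)^{-2}\int e^{-iky}A(k)dk$. Convolution with the Gaussian
integration of covariance $\G$ is $e^{\Delta_\G}$, where
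$\Delta_\G=\partial^+\G\partial^-$. We put
\[
\EE_\G(V)=-\log\big(e^{\Delta_\G}e^{-V}\big),
\]
defined by its expansion in truncated expectations.

A \emph{potential} is an even formal sum
$V=\sum_{l\ge2}\int V_l(y_1,\dots,y_l)\psi(y_1)\cdots\psi(y_l)$ with antisymmetric
kernels. Field independent terms are called \emph{constants} and are recorded
separately. With a sum over the discrete indices understood,
\[
\|V\|_{R,q}=\sum_lR^l\max_i\sup_{y_i}\int|V_l|\,
\big(1+{\rm diam}(y_1,\dots,y_l)\big)^q\prod_{i'\ne i}dy_{i'} .
\]
We call $R$ the radius and $q$ the weight. An \emph{insertion} $O$ at a point $y$ is
an even or odd sum of the same form. In its norm all the variables are
integrated, and $y$ is included in the diameter. Insertions are added to
potentials after multiplication by a nilpotent parameter of the same parity.

We say that $\G$ has \emph{determinant bound} $\vr$ if
$|\det(\langle p_i,q_j\rangle\G(y_i-y'_j))_{i,j\le n}|\le\vr^{2n}$ for all $n$, all
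points and all vectors $p_i,q_j$ of norm at most one. By Gram's inequality one can
take $\vr^2=(2\pi)^{-2}\int|\G(k)|dk$, or the corresponding Riemann sum on a torus.
By the Laplace expansion, determinant bounds are subadditive.

Let $\Lambda$ be a rectangular torus with shorter period $\ell\ge1$, carrying fields
which are periodic up to phases. Summing over images turns a covariance $\G$ into
a covariance $\G^{\rm per}$ on $\Lambda$. It also turns a potential $V$, invariant
under the twisted periods, into a potential $V^{\rm per}$ with
$\|V^{\rm per}\|_{R,0}\le\|V\|_{R,0}$.

\begin{lemma}\label{l:tree}
Let $R\ge1$, $0\le q\le3$, and let $\G$ have determinant bound $\vr\ge1$.
\begin{enumerate}
\item[(a)] $\|e^{\Delta_\G}V\|_{R,q}\le\|V\|_{R+\vr,q}$, for potentials and for insertions.
\end{enumerate}
Suppose also that $|\G(y)|\le B(1+|y|)^{-6}$. Below, the norms of the arguments are
small and the constants $C$ depend on $B$.
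\begin{enumerate}
\item[(b)] The term of order $n$ in $\EE_\G(V)$ has norm $\|\cdot\|_{R,q}$ at most
$(C\|V\|_{R+2\vr,q})^n$, and so does its constant per unit volume. Hence $\EE_\G$ is
holomorphic near $0$, also in any parameter on which $\G$ depends holomorphically.
\item[(c)] Between the same radii, the derivative of $\EE_\G$ at $V$ is a bounded
operator on insertions. Its second derivative on insertions $O,O'$ at $y,y'$ has
norm $\|\cdot\|_{R,0}$ at most $C\|O\|\|O'\|(1+|y-y'|)^{-q}$. These bounds include the
constants.
\item[(d)] If $\G^{\rm per}$ also has determinant bound $\vr$, then (a)--(c) hold on
$\Lambda$ with $q=0$, and
$\|\EE_{\G^{\rm per}}(V^{\rm per})-\EE_\G(V)^{\rm per}\|_{R,0}\le C\ell^{-3}\|V\|_{R+4\vr,3}$.
\end{enumerate}
\end{lemma}

The proof, which is standard, is in App.~\ref{a:tree}. It applies equally on
$\mathbb R\times\mathbb Z$, with kernels that are measures.

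\subsection{The ultraviolet integration}\label{s:uv}

By the Dyson series and the Wick rule, the perturbation series of our quantities
are those of a Grassmann integral with covariance $G(k)=(-ik_0+e(k_1)/v_F)^{-1}$,
evaluated at $y_0=0^-$ for equal times, and with potential
\begin{equation}\label{bare}
V=\frac1{v_F}\int dy_0\Big[\l\sum_{y_1,y_1'}v(y_1-y_1')\rho(y_0,y_1)\rho(y_0,y_1')
+(\nu+\l v(0))\sum_{y_1}\rho(y)\Big],
\end{equation}
where $\rho=\sum_s\psi^+_s\psi^-_s$. In finite volume one uses $G^{\rm per}$ and $v_L$.
Observables are insertions. Products at equal times are understood as the one
sided limits prescribed by $\bf T$.

Theorem 2.4 of \cite{PS} states that the time ordered covariance of free lattice
fermions with a bounded real dispersion relation has determinant bound $2$, for
all $\beta$ and $L$. Its pointwise limit $G$ has the same bound.

Fix a smooth radial $\chi(k)\in[0,1]$, equal to $1$ for $|k|\le\frac12$ and to $0$ for
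$|k|\ge1$. For $\o=\pm$ and complex $\k$ put
\[
D^\k_\o(k)=-ik_0+\frac{e(\o p_F+\k k_1)}{\k v_F},\qquad
D_\o=D^0_\o=-ik_0+\o k_1,\qquad \CC^\k=\frac{\chi}{D^\k}.
\]
In position space $D_\o=\partial_0+i\o\partial_1$. Choose $\k_0>0$ so small that
$|D^\k-D|\le|k|/2$ for $|\k|\le2\k_0$, $|k|\le4$, and that
\begin{equation}\label{k0}
8\k_0<{\rm dist}(\{2p_F,4p_F\},2\pi\mathbb Z).
\end{equation}
Then $G(y)=G^{uv}(y)+\sum_\o e^{-i\o p_Fy_1}\k_0\CC_\o^{\k_0}(\k_0y)$. The symbol of
$G^{uv}$ is smooth, and its derivatives of positive order are integrable. By
subadditivity $G^{uv}$ has a determinant bound, and in particular it is bounded.
So it decays faster than any power, and Lemma \ref{l:tree} applies. We define $V_0$
by substituting
\[
\psi^\pm_s(y)=\k_0^{1/2}\sum_\o e^{\pm i\o p_Fy_1}\psi^\pm_{\o,s}(\k_0y)
\]
in $\EE_{G^{uv}}(V)$. The new fields live on $\mathbb R^2$ and have covariance $\CC^{\k_0}$.

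From now on we identify two kernels which agree on all test fields with Fourier
support in $|k|<2$, and we use the quotient norms. All later covariances are
supported in $|k|\le1$, so all operations pass to the quotient. Convolving each leg
with $\chi(k/4)$ does not change a class. Thus local monomials, with or without
derivatives, have representatives of finite norm. So does $V_0$: the substitution
and the smoothing cost $C^l$ on $l$ legs, which is harmless because $V$ is a
polynomial and any radius is allowed in Lemma \ref{l:tree}. Hence $V_0$ is
holomorphic in small $(\l,\nu)$, for $q=3$ and any given radius.

In finite volume only finitely many infrared modes remain. The finite dimensional
integral of $e^{-V_0}$, with its constant and its sources, is holomorphic in a
polydisc independent of $L\ge\beta\gg1$. It has the same Taylor series as the
corresponding ratio of traces, so the two are equal.

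\subsection{Infrared integration}\label{s:ir}

Let $\g$ be a large number, $\k_n=\k_0\g^{-n}$ and $\chi_<(k)=\chi(\g k)$. For
$|z|\le\frac14$ put
\begin{equation}\label{Gamma}
Z=1+z,\qquad b=1+z(1-\chi),\qquad \G=\frac{b\chi-\chi_<}{ZD^\k}.
\end{equation}
The symbol $\G$ is smooth and vanishes near $k=0$. Moving the term
$\psi^+(z/b)D^\k\psi^-$ from the potential to the Gaussian integration changes the
covariance $\CC^\k$ into $b\chi/(ZD^\k)=\G+Z^{-1}\chi_</D^\k$. We integrate the field
with covariance $\G$ and rescale the other one:
\begin{equation}\label{step}
V'=\DD\Big[\EE_\G\big(V-\psi^+(z/b)D^\k\psi^-\big)(Z^{-1/2}\,\cdot\,)\Big],\qquad
(\DD V)(\psi)=V\big(\g^{-1/2}\psi(\cdot/\g)\big).
\end{equation}
On a torus, the integral of $e^{-V}$ with covariance $\CC^\k$ equals exactly that of
$e^{-V'}$ with covariance $\CC^{\k/\g}$, times $\det(1+z\chi/b)$ and the exponential of
the discarded constant. The factor $b$ is the only unusual feature of
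\eqref{step}. It is what makes the identity \eqref{ward} below exact.

In the plane we use the Wick ordered coordinates $W=e^{\Delta_{\CC^\k}}V$ and
$W'=e^{\Delta_{\CC^{\k/\g}}}V'$, for potentials and for insertions. The symbols
$\CC^\k$ and $\G$ are bounded by a multiple of $1/|k|$, so they have a common
determinant bound $\vr\ge1$ independent of $\g$. The same holds on tori with
$\ell\ge1$ whose shorter period is the antiperiodic time direction. Unless
otherwise stated, $R=10\vr$ and $q=3$. Constants called $C_0$ are independent of
$\g$. We fix $\g$ large in terms of them, and then take the couplings small.

\medskip\noindent{\bf Symmetries.} Let $\VV_n$ be the Banach space of classes of
potentials invariant under
\begin{itemize}
\item time translations and the lattice translation
$\psi^\pm_{\o,s}(y)\to e^{\pm i\o p_F}\psi^\pm_{\o,s}(y_0,y_1+\k_n)$;
\item the phase transformations $e^{\pm i\alpha}$ and $e^{\pm is\alpha}$, and the spin flip
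$s\to-s$;
\item the reflection $(y_1,\o)\to(-y_1,-\o)$.
\end{itemize}
The quotient norm is taken over invariant representatives. We have $V_0\in\VV_0$, and
the step maps $\VV_n$ to $\VV_{n+1}$. Let $\VV_\infty$ be defined by requiring in
addition invariance under all translations, the chiral phases
$e^{\pm i\o\alpha}$, and
\[
\Theta:\ \psi^\pm(y)\to i\psi^\pm(-y).
\]
The step with $\k=0$ preserves $\VV_\infty$, because its covariances are odd.

The \emph{chirality} of a monomial $\prod\psi^{\epsilon_i}_{\o_i,s_i}$ is
$Q=\sum\epsilon_i\o_i$. In $\VV_n$ its total spatial momentum lies in
$\k_n^{-1}(2\pi\mathbb Z-Qp_F)$, up to a sign convention. By \eqref{k0}, the terms with
two or four legs therefore have $Q=0$ and are translation invariant. We expand
their Fourier transforms at $0$, to first order for two legs and to order zero for
four legs. Put $\rho_j=\psi^+_j\psi^-_j$ for each species $j=(\o,s)$,
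$J_\o=\sum_s\rho_{\o,s}$ and $S^i_\o=\sum_{s,s'}\psi^+_{\o,s}\sigma^{(i)}_{s,s'}\psi^-_{\o,s'}$.
By the symmetries, the Taylor part is $\nu F_\nu+z\,\psi^+D\psi^-+u\cdot F$, where
$F_\nu=\int\sum_j\rho_j$ and
\[
u\cdot F=\int\Big[u_cJ_+J_--\frac{u_\parallel}2S^3_+S^3_-
-\frac{u_\perp}2(S^1_+S^1_-+S^2_+S^2_-)+u_4\sum_\o\rho_{\o,+}\rho_{\o,-}
+u_v\sum_{\o,s}\psi^+_{\o,s}\,i\o\partial_1\psi^-_{\o,s}\Big].
\]
We write $W=\nu F_\nu+u\cdot F+r$, so that the $z$ term is part of $r$. On $\VV_\infty$,
$\Theta$ forces $\nu=0$. If $W$ is $SU(2)$ invariant, then $u_\parallel=u_\perp=:g$.

Let $T_\k(W)$ be $W'$ with the choice $z=z(W)$. For an insertion at the origin put
$d=\frac12$ if it is odd and $d=1$ if it is even. Let $\MM(W,\k)$ be $\g^d$ times the
derivative of $W'$ at fixed $z=z(W)$, acting on insertions modulo constants. The
\emph{local part} $\LL O$ is the term of $O$ with $2d$ legs, with all its fields
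moved to the origin.

\begin{lemma}\label{l:step}
Let $6\vr\le R\le10\vr$, $q\in\{0,2,3\}$ and $|\k|<2\k_0$.
\begin{enumerate}
\item[(a)] For small $\|V\|+|z|$, $V'$ is holomorphic in $(V,z,\k)$, with values in the
same norm. Its derivative in $V$ has norm at most $C_0\g$ on potentials and
$C_0\g^{-1/2}$ on insertions. The same holds for $W'$, and for $V'$ on tori when $q=0$.
\item[(b)] For $q=3$, the linear part of $T_\k$ is $\DD(W-z(W)\psi^+D^\k\psi^-)$. It multiplies
$\nu$ by $\g$, fixes $u$, and acts on $r$ with norm at most $C_0/\g$.
\item[(c)] For $q=3$, $\MM(0,\k)=\g^d\DD$. It fixes local parts and acts on $\ker\LL$ with norm
at most $C_0/\g$.
\item[(d)] For $q=2$, $\|\DD W\|\le C_0\|W\|$ if $W$ is translation invariant and its two-leg
symbol vanishes at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:tree}, the integration is holomorphic with values in radius $\vr$,
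even if it is preceded by the inverse Wick ordering. The dilation multiplies the
norm of an $l$-leg kernel by at most $\g^{2-l/2}$ for potentials and $\g^{-l/2}$ for
insertions. If $\g^{1/2}\ge22\vr$, the rescaling thus maps radius $\vr$ to radius
$11\vr$, with norms $C_0\g$ and $C_0\g^{-1/2}$. This leaves room for the final Wick
ordering. At $V=0$, $z=0$ the derivative is $\DD e^{\Delta_\G}$, whose bound does not
involve the decay constant of $\G$. Cauchy estimates extend the bound to a
neighborhood, which proves (a).

At $z=0$ we have $\G=\CC^\k-\chi_</D^\k$, so in Wick coordinates this derivative is $\DD$.
This gives the formulas in (b) and (c). The bounds follow from the powers of $\g$
above, once we show the following. If $l\le4$ and the Taylor coefficients of the
kernel vanish below order $p\in\{1,2\}$, then one gains a factor $C_0\g^{-p}$.

Convolve each leg with $\chi$. This costs a factor $C_0$, does not change the class
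of the dilated kernel, and makes the kernel of a potential translation invariant.
After the dilation convolve each leg with $\chi(k/4)$. In this convolution we may
subtract from the product of the smoothing kernels its Taylor polynomial of degree
$p-1$ in the relative coordinates. For a configuration of diameter $t$ before
dilation, the remainder has weighted norm at most
$C_0(t/\g)^p(1+t/\g)^{q-p}\le C_0\g^{-p}(1+t)^q$.
\end{proof}

We take $\g$ so large that $C_0\g^{-1/2}\le\frac14$.

\subsection{Vanishing of the Beta function}\label{s:beta}

In this subsection $\k=0$. By Lemma \ref{l:step}(b) and the implicit function theorem,
for small $u\in\mathbb C^5$ there is a unique small $r_*(u)$ such that
$W_*(u)=u\cdot F+r_*(u)\in\VV_\infty$ satisfies
\begin{equation}\label{defB}
T_0(W_*(u))=W_*(u)+\BB(u)\cdot F
\end{equation}
for some vector $\BB(u)$. We call $\BB$ the \emph{Beta function}. Both $r_*$ and $\BB$ are
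holomorphic and $O(|u|^2)$. By uniqueness, $W_*(u)$ has every symmetry shared by
$u\cdot F$ and the step.

We shall need the following local monomials $O_A$.
\[
\begin{array}{llcc}
&O_A&\iota_A&\bar\zeta_A\\ \hline
\text{fields}&\psi^\epsilon_{\o,s}&0&0\\
\text{neutral densities}&J_++J_-,\quad S^3_++S^3_-&0&0\\
\text{oscillating charge}&\sum_s\psi^+_{\o,s}\psi^-_{-\o,s}&1&-3/2\\
\text{oscillating spin}&\sum_ss\,\psi^+_{\o,s}\psi^-_{-\o,s}&1&1/2\\
\text{singlet}&\sum_ss\,\psi^\epsilon_{+,s}\psi^\epsilon_{-,-s}&-1&-3/2\\
\text{triplet}&\sum_s\psi^\epsilon_{+,s}\psi^\epsilon_{-,-s}&-1&1/2\\
\text{oscillating singlet}&\psi^\epsilon_{\o,+}\psi^\epsilon_{\o,-}&0&0
\end{array}
\]
The \emph{sector} $A$ consists of the insertions which transform like $O_A$ under the
three groups of phases. For bilinear $O_A$ we require the same under the spin flip
and $\Theta$, and for the neutral densities also under the reflection. Averaging
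gives a bounded projection $P_A$ onto the sector. Its local elements are the
multiples of $O_A$, and $\MM(W,0)$ commutes with $P_A$ when $W\in\VV_\infty$. By Lemma
\ref{l:step}(c), $\MM(W_*(u),0)$ has in each sector a simple eigenvalue $\theta_A(u)$
near $1$, holomorphic in $u$. On the spectral complement its norm is at most
$C_0/\g+O(|u|)$.

Put $a=\pi^{-1}\log\g$, and let ${\bf e}_g$ be the vector with $u_\parallel=u_\perp=1$ and
the other components zero. The following lemma is proved in App.~\ref{a:low}.

\begin{lemma}\label{l:low}
If $u_\parallel=u_\perp=g$, then
\[
\BB(u)=-ag^2{\bf e}_g+O(|u|^3),\qquad
\theta_A(u)=1+\tfrac a2(\iota_Au_c+\bar\zeta_Ag)+O(|u|^2).
\]
For the fields $\theta_A=(1+z_*)^{-1/2}$, where $z_*=z(W_*(u))$. If $g=0$, then
$z_*=u_c^2\log\g/(4\pi^2)+O(|u|^3)$.
\end{lemma}

The next statement replaces the input from \cite{BFM2}.

\begin{proposition}\label{p:van}
If $u_\perp=0$, then $\BB(u)=0$, and $\theta_A(u)=1$ for the neutral densities.
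\end{proposition}

\begin{proof}
{\it 1) An exact identity.} Put $h=(1-\chi)/D$ and
\[
\Psi^-=\psi^-+h\partial^-,\quad \Pi^-=D\psi^--\chi\partial^-,\qquad
\Psi^+=\psi^++\partial^+h,\quad \Pi^+=\psi^+D-\partial^+\chi .
\]
Define $h_<,\Psi_<,\Pi_<$ in the same way with $\chi_<$ in place of $\chi$. Let
\[
(\UU\Phi)(\psi)=\big(e^{\Delta_\G}e^{\psi^+(z/b)D\psi^-}\Phi\big)(Z^{-1/2}b\psi).
\]
Since $b=1$ for $|k|<2/\g$, we have $e^{-V'}=\DD\UU e^{-V}$ up to a constant factor.
Moving $\UU$ from the left to the right of an expression linear in $\psi,\partial$
amounts to three successive substitutions:
\[
\partial\to\partial-(z/b)D\psi,\qquad \psi\to\psi+\G\partial,\qquad
(\psi,\partial)\to(Z^{-1/2}b\,\psi,\,Z^{1/2}b^{-1}\partial).
\]
Using $1-zDh/b=1/b$, $1+z\chi/b=Z/b$ and $b\chi_<=\chi_<$, we find
\begin{align*}
\Psi&\ \to\ b^{-1}\psi+h\partial\ \to\ b^{-1}\psi+Z^{-1}bh_<\partial\ \to\ Z^{-1/2}\Psi_<,\\
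\Pi&\ \to\ Zb^{-1}D\psi-\chi\partial\ \to\ Zb^{-1}D\psi-\chi_<\partial\ \to\ Z^{1/2}\Pi_< .
\end{align*}
So $Z$ drops out of any product of one $\Pi$ and one $\Psi$. Let $\xi$ act on the species
$j=(\o,s)$ as multiplication by the linear function
\[
\xi_j(y)=t_j(y_0+i\o y_1)+m_jy_0,\qquad t,m\in\mathbb C^4,
\]
so that $[D,\xi]=m$. The generator of the corresponding momentum shift is
\[
\YY_\xi=\Pi^+\xi\Psi^--\Psi^+\xi\Pi^- .
\]
We have shown that $\UU\YY_\xi=\YY_{\xi,<}\UU$. Since $\xi$ is linear, this gives
\begin{equation}\label{comm}
\DD\UU\,\YY_\xi=\g\,\YY_\xi\,\DD\UU .
\end{equation}

Expanding the products we get, up to a constant,
\[
\YY_\xi=\psi^+m\psi^-+\mathcal N+\mathcal H+\Delta_{\dot\G},\qquad
\dot\G=h\xi\chi-\chi\xi h=\frac{[\xi,\chi]}D-\frac{m\chi(1-\chi)}{D^2}.
\]
Here $\mathcal N=\psi^+\xi\partial^--\partial^+\xi\psi^-$ multiplies the kernel of
$\prod\psi^{\epsilon_i}_{j_i}(y_i)$ by $\sum_i\epsilon_i\xi_{j_i}(y_i)$. The operator
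$\mathcal H=\psi^+mh\partial^-+\partial^+mh\psi^-$ applies $mh$ to one leg at a time. The
symbol $\dot\G$ is smooth and supported in $\frac12\le|k|\le1$. Thus
$\YY_\xi e^{-V}=-Y_\xi e^{-V}$, where
\begin{equation}\label{Y}
Y_\xi=-\psi^+m\psi^-+(\mathcal N+\mathcal H+\Delta_{\dot\G})V-(\partial^+V)\dot\G(\partial^-V).
\end{equation}

Let $V$ be translation invariant and conserve the charge of each species. Then the
factor produced by $\mathcal N$ is translation invariant, and bounded by
$Cl(|t|+|m|)$ times the diameter. The other terms cost at most $Cl^2$ on $l$ legs.
All terms are local in momentum or involve only $|k|\le1$, so they pass to the
quotient. Let $\VV'$ be the space of potentials invariant under translations and the
three groups of phases, with radius $7\vr$ and weight $2$. In Wick coordinates,
$W\mapsto Y_\xi(W)$ is then a bounded polynomial of degree two with values in $\VV'$,
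and it is linear in $\xi$. Applying \eqref{comm} to $e^{-V}$ gives
\begin{equation}\label{ward}
T'\,Y_\xi(W)=\g\,Y_\xi(T_0(W)),
\end{equation}
where $T'$ is the derivative of $W'$ at $W$, with $z=z(W)$ held fixed. To justify the
computation, note that both sides of \eqref{ward} are holomorphic in $(W,z)$, so
that it suffices to compare Taylor coefficients. These are finite sums of connected
graphs. With smooth representatives, and external legs smeared with test functions,
the graphs converge absolutely even with the factor $\xi$.

\smallskip{\it 2) A linear estimate.} Let $u_\perp=0$ and $W=W_*(u)$. Then $W$ and
$\BB(u)\cdot F$ conserve the four charges. For $Y\in\VV'$ let $\LL_\nu Y\in\mathbb C^4$ list the
values at $k=0$ of its two-leg symbols. We claim that, for $Y,Y'\in\VV'$,
\begin{equation}\label{lin}
\LL_\nu Y=0\ \text{ and }\ T'Y=\g(Y+Y')\quad\Longrightarrow\quad
|\LL_\nu Y'|\le C|u|\,\|Y'\| .
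\end{equation}
Indeed $T'=\DD+O(|u|)$. By Lemma \ref{l:step}(d), $\|T'Y\|\le\frac\g2\|Y\|$, so that
$\|Y\|\le2\|Y'\|$. Since $\LL_\nu\DD Y=0$, we get
$\g\LL_\nu Y'=\LL_\nu(T'-\DD)Y=O(|u|\|Y\|)$.

\smallskip{\it 3) The Beta function.} By \eqref{Y},
$\LL_\nu Y_\xi(W)=-m+O(|u|(|t|+|m|))$. Given any $t$, we can therefore choose
$m=O(|u||t|)$ such that $Y=Y_\xi(W)$ has $\LL_\nu Y=0$. By \eqref{defB} and \eqref{ward}, the
hypothesis of \eqref{lin} holds with
\[
Y'=Y_\xi(W+\BB\cdot F)-Y_\xi(W)=(\mathcal N+\Delta_{\dot\G})\big|_{m=0}\,\BB\cdot F+O(|u||\BB||t|).
\]
Wick ordering does not affect the main term, because $\CC^0(y=0)=0$.

For $m=0$ the symbol of $\dot\G_j$ is $t_j\,\chi_r/|k|$, where $\chi_r$ is the radial
derivative of $\chi$. Hence $\dot\G_j(y=0)=-t_j/2\pi$. The quartic part of $\BB\cdot F$ has
the form $\frac12\sum_{j\ne j'}U_{jj'}\int\rho_j\rho_{j'}$, with a symmetric matrix $U$ of
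zero diagonal. It is annihilated by $\mathcal N$, and $\Delta_{\dot\G}$ maps it to
$(2\pi)^{-1}\sum_j(Ut)_j\int\rho_j$. On the quadratic part, $\mathcal N$ gives
$\BB_v\sum_jt_j\int\rho_j$, because $[\xi_j,i\o\partial_1]=t_j$. So \eqref{lin} reads
\[
\big|\big(\BB_v+U/2\pi\big)t\big|\le C|u|\,|\BB|\,|t|\qquad\text{for all }t\in\mathbb C^4 .
\]
The linear map $\BB\mapsto\BB_v+U/2\pi$ is injective. Hence $|\BB|\le C|u||\BB|$, and $\BB=0$
for small $u$.

\smallskip{\it 4) The neutral densities.} Now \eqref{ward} says that
$T'Y_\xi(W)=\g Y_\xi(W)$ for every $\xi$. Let $Y_1\in\VV'$ be the integral over all
translations of the eigenvector $O_A+O(|u|)$. Then $T'Y_1=\g\theta_AY_1$, and
$|\LL_\nu Y_1|$ is bounded below. Choose $t=0$ and $m$ such that $Y=Y_1-Y_\xi(W)$ has
$\LL_\nu Y=0$. Then \eqref{lin}, with $Y'=(\theta_A-1)Y_1$, gives
$|\theta_A-1|\le C|u||\theta_A-1|$. So $\theta_A=1$.
\end{proof}

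The map $\psi^\pm_{+,s}\to s\psi^\pm_{+,s}$ preserves the covariances, $\VV_\infty$ and the two
neutral sectors, and it changes only the sign of $u_\perp$. So the neutral $\theta_A$, and
the components of $\BB$ other than $\BB_\perp$, are even in $u_\perp$. By the Proposition,
$\theta_A-1$ and these components are divisible by $u_\perp^2$. When $u_\parallel=u_\perp=g$,
$SU(2)$ invariance gives $\BB_\perp=\BB_\parallel$. With Lemma \ref{l:low} we conclude that
\begin{equation}\label{Bsu2}
\BB(u)=-ag^2{\bf e}_g+O(|u||g|^2),\qquad
\theta_A(u)=1+O(|g|^2)\ \text{ for the neutral densities}.
\end{equation}

\subsection{The flow of the running coupling constants and the choice of $\nu$}\label{s:flow}

Let $W_0$ be the Wick ordered form of $V_0$, and put
$W_{n+1}=T_{\k_n}(W_n)=\nu_{n+1}F_\nu+u_{n+1}\cdot F+r_{n+1}$. All the $W_n$ are $SU(2)$
invariant. Since $\nu_0=\nu/(v_F\k_0)+O(|\l|+|\nu|^2)$, we can use $(\l,\nu_0)$ as
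parameters. If $|\nu_0|\le|\l|$, then $\nu$ and $W_0$ are $O(\l)$. From \eqref{bare} and the
identity $\sum_{s,s'}\psi^+_{+,s}\psi^-_{-,s}\psi^+_{-,s'}\psi^-_{+,s'}
=-\frac12(J_+J_-+\sum_iS^i_+S^i_-)$ we get
\begin{equation}\label{init}
u_{c,0}=2\pi c\l+O(\l^2),\qquad g_0=\hat g+O(\l^2),\qquad \hat g=2\l\hat v(2p_F)/v_F .
\end{equation}
Define
\[
D_N=D_{2\e,\delta/2}\cup\{|\l|<\e/(N+1)\},\qquad
\hat g_n=\frac{\hat g}{1+a\hat gn},\qquad \bl_n=\frac{|\l|}{1+|\l|n}.
\]
For small $\e$, $\l\in D_N$ and $n\le N+1$, the ratio $|\hat g_n|/\bl_n$ is bounded above and
below. We also have $\sum_n\bl_n^2\le C|\l|$ and $|\l|^2\g^{-n/2}\le C\bl_n^2$.

We compare $W_n$ with $\bar W_n=u_n\cdot F+\bar r_n\in\VV_\infty$, where $\bar r_0=0$ and
$\bar r_{n+1}$ is the $r$ component of $T_0(\bar W_n)$.

\begin{lemma}\label{l:flow}
Let $\l\in D_N$, with $\e$ small, and suppose that $|\nu_n|\le|\l|\g^{-n/2}$ for $n\le N$. Then,
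for $n\le N$,
\begin{gather}
\|W_n\|\le C|\l|,\qquad\|W_n-\bar W_n\|\le C|\l|\g^{-n/2},\qquad
|\nu_{n+1}-\g\nu_n|\le C|\l|^2\g^{-n/2},\label{f1}\\
\|\bar W_n-W_*(u_n)\|\le C\bl_n^2,\qquad
u_{n+1}-u_n=-ag_n^2{\bf e}_g+O(|\l|\bl_n^2+|\l|^2\g^{-n/2}),\label{f2}
\end{gather}
and $g_n=\hat g_n(1+O(\l))$.
\end{lemma}

\begin{proof}
Assume inductively that, up to step $n$, we have $|g_i-\hat g_i|\le\frac12|\hat g_i|$ and the
other couplings are within $|\l|$ of their initial values. Then $|u_i|\le C|\l|$, and Lemma
\ref{l:step}(b) gives $\|r_i\|,\|\bar r_i\|\le C|\l|$.

By Cauchy estimates, the nonlinear parts of $T_{\k_i}(W_i)$ and $T_0(\bar W_i)$ differ by at
most $C|\l|(\|W_i-\bar W_i\|+|\l|\g^{-i})$. Therefore
\[
\|r_{i+1}-\bar r_{i+1}\|\le\tfrac12\g^{-1/2}\|r_i-\bar r_i\|+C|\l|\g^{-i/2}.
\]
This gives the second bound in \eqref{f1}. The third follows because $T_0(\bar W_i)$ has no
$\nu$ component.

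Put $f_i=\|\bar r_i-r_*(u_i)\|$, so that $f_0\le C|\l|^2$. Comparison with \eqref{defB} gives
\[
u_{i+1}-u_i=\BB(u_i)+O(|\l|f_i+|\l|^2\g^{-i/2}),\qquad
f_{i+1}\le\tfrac12f_i+C|\l||u_{i+1}-u_i| .
\]
By \eqref{Bsu2}, $|\BB(u_i)|\le C\bl_i^2$. Hence $f_i\le C\bl_i^2$, and \eqref{f2} follows.

Summing \eqref{f2}, we see that $u_c,u_4,u_v$ move by only $O(|\l|^2)$. For $g$ it gives
\[
g_{i+1}^{-1}-g_i^{-1}=a+O\big(|\l|+(1+i)^2\g^{-i/2}\big).
\]
So $g_{n+1}^{-1}=\hat g_{n+1}^{-1}+O(1+|\l|n)=\hat g_{n+1}^{-1}(1+O(\l))$. This closes the induction.
\end{proof}

Put $w_n=\g^{n/2}\nu_n/\l$. Call a trajectory \emph{admissible up to $N$} if $|w_n|<1$ for all
$n\le N$.

\begin{lemma}\label{l:nu}
For $\l\in D_N$ and $|w|<1$ there is exactly one trajectory admissible up to $N$ with
$w_N=w$. It is holomorphic in $(\l,w)$. Two trajectories with the same $\l$, both admissible
up to $N$, satisfy $|w_n-w'_n|\le2\cdot3^{n-N}$.
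\end{lemma}

\begin{proof}
Assume the first two claims for $N$, and let $\l\in D_{N+1}\subset D_N$. By \eqref{f1},
$w_{N+1}$ is a holomorphic function of $(\l,w_N)$ with $|w_{N+1}-\g^{3/2}w_N|\le1$. The
singularity at $\l=0$ is removable. By Rouch\'e's theorem each value $|w_{N+1}|<1$ is taken
exactly once, at a simple point with $|w_N|<\frac14$. This proves the first two claims for
$N+1$. The inverse map sends the unit disc into the disc of radius $\frac14$. So its
derivative on the latter is at most $\frac13$, which gives the last claim.
\end{proof}

Thus for $\l\in D_{2\e,\delta/2}$ there is exactly one $\nu=\nu(\l,p_F)=O(\l)$ whose trajectory
is admissible for all $N$. It is the uniform limit of the values with $w_N=0$. We make this
choice from now on. By \eqref{f2}, $u_n$ converges uniformly to a limit $u_\infty$ with $g=0$, and
\begin{equation}\label{uinf}
|u_n-u_\infty|\le C\bl_n,\qquad |u_{c,n}-u_{c,\infty}|\le C|\l|\bl_n .
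\end{equation}
Complex conjugation of the kernels, combined with $y_1\to-y_1$ at fixed $\o$, commutes with
the construction and fixes the local monomials. By uniqueness, $\nu$, $u_n$ and
$\theta_A(u_n)$ are real when $\l\ge0$.

\subsection{The flow of renormalization constants}

Let $\l\ge0$ and $Z_{A,n}=\prod_{i<n}\theta_A(u_i)$. By \eqref{Bsu2}, $Z_{A,n}=1+O(\l)$ for the
neutral densities. In general, Lemma \ref{l:low} and \eqref{uinf} give
$\log\theta_A(u_i)=\log\theta_A(u_\infty)+\frac a2\bar\zeta_A\hat g_i+O(\l\bl_i)$. Hence, with
$L_n=1+a\hat gn$,
\begin{equation}\label{ZA}
\log Z_{A,n}=n\log\theta_A(u_\infty)+\tfrac12\bar\zeta_A\log L_n+O(\l)(1+\log L_n).
\end{equation}

Consider one of the observables $a^\pm_s,\rho^C,\rho^{S_3},\rho^{SC},\rho^{TC_2}$ at the origin.
Let $O_0$ be $\k_0^{-d}$ times the insertion it produces in the ultraviolet step, in Wick
coordinates, and put $O_{n+1}=\MM(W_n,\k_n)O_n$. A superscript $0$ will denote the value at
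$\l=0$, with the same $p_F$. By the exact symmetries of the observable, $\LL O_n$ is a
combination of the $O_A$. We write $\LL O^0_0=\sum_Ac_AO_A$.

\begin{lemma}\label{l:ins}
We have $\|O_n\|\le Ce^{C\l n}$ and $\|O_n-O_n^0\|\le C\l(n+1)e^{C\l n}$. Moreover
\[
\Big\|O_n-\sum_AP_AO_n\Big\|\le C\g^{-n/4},\qquad
P_AO_n=Z_{A,n}\big(c_AO_A+O(\l+\g^{-n/4})\big).
\]
\end{lemma}

\begin{proof}
The powers of $\g^d\DD$ are bounded, and $\MM(W_n,\k_n)=\g^d\DD+O(\l)$. This gives the first
two bounds. As $\MM(0,\k)$ does not depend on $\k$, \eqref{f1} then gives
\[
O_{n+1}=\MM(\bar W_n,0)O_n+O(\l\g^{-n/3}).
\]
This operator commutes with the $P_A$. The component $O_n-\sum_AP_AO_n$ has no local part,
so it is contracted by a factor $C_0/\g+O(\l)\le\g^{-1/2}$. This gives the third bound.

By \eqref{f2}, $Y_n=P_AO_n/Z_{A,n}$ satisfies
\[
Y_{n+1}=\theta_A(u_n)^{-1}\MM(W_*(u_n),0)Y_n+O(\bl_n^2\|Y_n\|+\l\g^{-n/4}).
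\]
The operator on the right fixes its leading eigenvector and contracts the spectral
complement by $\g^{-1/2}$. The spectral projection is $\LL+O(\l)$, and it changes by
$O(\bl_n^2)$ from $n$ to $n+1$. Since $\sum_n\bl_n^2\le C\l$, the sequence $Y_n$ is bounded. Its
leading component changes by $O(\l)$ in total, and its other component is
$O(\l+\g^{-n/4})$.
\end{proof}

\section{Proof of Theorem \ref{th}}

\subsection{The zero temperature and thermodynamic limit}\label{s:lim}

Let $L\ge\beta$, with $\beta$ large. After $n$ steps the shorter period of the torus is
$\ell_n=\k_nv_F\beta$. Let $N$ be the last index with $\ell_N\ge1$, and consider any trajectory
in the plane which is admissible up to $N$. On the torus we perform the steps
\eqref{step} with the values of $z$ taken from this trajectory. We use neither Wick
ordering nor Taylor expansions there.

Let $V_n^\Lambda$ be the resulting potentials, and put
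$f_n=\|V_n^\Lambda-V_n^{\rm per}\|_{9\vr,0}$. Lemmas \ref{l:tree}(d) and \ref{l:step}(a) give
\[
f_0\le C|\l|\ell_0^{-3},\qquad f_{n+1}\le C_0\g f_n+C|\l|\ell_n^{-3}.
\]
The first bound includes the exponentially small difference between $v_L$ and the
periodization of $v$. Since $\ell_n^{-3}$ grows by a factor $\g^3\ge2C_0\g$ at each step, we get
$f_n\le C|\l|\ell_n^{-3}$. So $\|V_n^\Lambda\|\le C|\l|$ for all $n\le N$. At step $N$ all frequencies
satisfy $|k_0|\ge\pi/\g$. The remaining covariance is then the periodization of a smooth
symbol, and we integrate it at once by Lemma \ref{l:tree}.

To obtain a truncated correlation we add $\sigma O+\sigma'O'$ to $-V$, with nilpotent
parameters $\sigma,\sigma'$. Each step reproduces this form, with an additional term
$\sigma\sigma'O''$ and a constant. Let $s_n$ be the coefficient of $\sigma\sigma'$ in the constant
extracted at step $n$, the ultraviolet constant being included in $s_0$. By Lemmas
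\ref{l:step}(a) and \ref{l:tree}(c), the norms of $O$, $O'$, $O''$ at step $n$, without the
normalizing factors $\g^d$, are at most $C2^{-n}$. Thus the correlation is $\sum_ns_n$, and
\begin{equation}\label{sn}
|s_n|\le C2^{-n},
\end{equation}
uniformly in the volume and in the positions. The same bound holds in the plane. The
free energy is its free value plus a sum of the same kind, since the constant of step $n$
and $\log\det(1+z\chi/b)$ are $O(\k_n^2)$ per unit of the original volume.

Now fix $n$. By Lemma \ref{l:nu}, any number produced up to step $n$ is a holomorphic
function of $(\l,w_n)$ on the connected set $D_n\times\{|w|<1\}$. It is bounded uniformly in
$p_F$ and in the volume. Its Taylor coefficients at $\l=0$ are polynomials in finitely many
Feynman integrals with rapidly decaying propagators. By dominated convergence, these are
continuous in $p_F$ and converge to their values in the plane as $\beta,L\to\infty$. Vitali's
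theorem extends both properties to the number itself, locally uniformly in $(\l,w_n)$.

With \eqref{sn}, this shows that the free energy and the correlations converge as
$L\ge\beta\to\infty$, and that the limits are the series $\sum_ns_n$ computed in the plane. The
same argument at fixed $\beta$, applied to the whole finite sum as a function of
$(\l,w_N)$, shows that the inner limit $L\to\infty$ exists. Here the Taylor coefficients are
those of ordinary perturbation theory at positive temperature.

Finally, $\nu$, $u_n$, $u_\infty$ and the correlations are uniform limits of jointly continuous
functions. Hence they are jointly continuous in $(\l,p_F)$.

\subsection{Asymptotic behavior of the correlations}\label{s:asy}

Let $\l\ge0$. In this subsection $r=|\tx|\ge2$ and $y=(v_Fx_0,x)$. We group the series
according to the step at which the two insertions first become connected. The
correlation is then
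\begin{equation}\label{series}
\KK_{uv}(\xx)+\sum_{n\ge0}\k_n^{2d}\,\KK_n(O_n^\xx,O'_n),
\end{equation}
where $|\KK_{uv}|\le Cr^{-3}$ and $|\KK_{uv}-\KK_{uv}^0|\le C\l r^{-3}$. By lattice translation
invariance, $O_n^\xx$ is $O_n$ translated by $\k_ny$, with the part of chirality $Q$ multiplied
by $e^{iQp_Fx}$. The bilinear form $\KK_n$ is the sum of all the constants generated, at step
$n$ and later, by the second derivative of step $n$. By Lemmas \ref{l:tree}(c) and
\ref{l:step}(a),
\begin{equation}\label{Kn}
|\KK_n(O^\xx,O')|\le C\|O\|\|O'\|(1+\k_nr)^{-3}.
\end{equation}
This form is holomorphic in the sequence $(W_i,\k_i)_{i\ge n}$, for the supremum norm. Let
$\bar\KK_n$ be its value at $(\bar W_i,0)_{i\ge n}$, and $\KK_*$ its value at the zero sequence. By
Cauchy estimates, $\KK_n-\bar\KK_n$ obeys \eqref{Kn} with an extra factor $\g^{-n/2}$, while
$\bar\KK_n-\KK_*$ and $\KK_n-\KK_n^0$ obey it with an extra factor $\l$.

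In \eqref{series} we replace $\KK_n$ by $\bar\KK_n$, and $O_n,O_n'$ by their components in the
sectors $A,A'$. By Lemma \ref{l:ins} the error is at most
\[
C\sum_n\k_n^{2d}\g^{-n/5}(1+\k_nr)^{-3}\le Cr^{-2d-1/5}.
\]
The form $\bar\KK_n$ has the symmetries of $\VV_\infty$. So only pairs $A,A'$ with opposite
charges contribute, and each gives a term $e^{iQ_Ap_Fx}\Omega_A(\xx)$. For the densities,
$\Theta$ invariance makes $\Omega_A$ even in $\xx$. Since $\Omega_\alpha$ is even too, we may replace
$e^{iQ_Ap_Fx}$ by $\cos(Q_Ap_Fx)$.

Let $\ZZ_A(r)$ be the log-linear interpolation of $Z_{A,n}Z_{A',n}$ at $n_r=\log_\g r$. Since
$\theta_A=1+O(\l)$,
\[
|Z_{A,n}Z_{A',n}/\ZZ_A(r)-1|\le C\l|n-n_r|e^{C\l|n-n_r|}.
\]
The factors $\k_n^{2d}(1+\k_nr)^{-3}$ are $O(r^{-2d})$ and decay geometrically in $|n-n_r|$. So
Lemma \ref{l:ins} gives
\[
\Omega_A=\ZZ_A(r)\Big[c_Ac'_{A'}\sum_n\k_n^{2d}\KK_*(O_A^{\k_ny},O_{A'})+O(\l r^{-2d})\Big]
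+O(r^{-2d-1/5}),
\]
where the superscript now denotes a plain translation. Here $\KK_*$ is the Wick contraction
with covariance $\chi/D$ minus the one with covariance $\chi_</D$. The sum therefore
telescopes to the contraction with $\k_0\CC^0_\o(\k_0y)$. This equals
$[2\pi(y_0+i\o y_1)]^{-1}$ up to a rapidly decaying term. The brackets thus reproduce the
leading terms of \eqref{free1} and \eqref{free2}.

For a given observable, $\ZZ_A$ depends only on $|Q_A|$, by reflection symmetry and exchange of
$A$ with $A'$. We have obtained
\begin{equation}\label{almost}
\begin{aligned}
S_2&=\ZZ(r)\,r^{-1}[\bar S_0+O(\l)]+O(r^{-6/5}),\\
\Omega_\alpha&=\sum_{Q=0,2}\cos(Qp_Fx)\,\ZZ_Q(r)\,[\Omega^0_{\alpha,Q}+O(\l r^{-2})]+O(r^{-11/5}),
\end{aligned}
\end{equation}
where $\Omega^0_{\alpha,Q}$ is the coefficient of $\cos(Qp_Fx)$ in \eqref{free2}. For the triplet
only $Q=0$ occurs.

For the neutral densities $\ZZ_0=1+O(\l)$, and we replace it by $1$. In the other cases define
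\[
2X=2d-\log_\g\big[\theta_A(u_\infty)\theta_{A'}(u_\infty)\big],
\]
with $2X=1+\eta$ for $S_2$. These exponents are continuous in $(\l,p_F)$. Lemma \ref{l:low},
\eqref{init} and \eqref{uinf} give \eqref{expo} and the estimate of $\tilde X_{SC}$. By
\eqref{ZA}, $\ZZ_A=r^{2d-2X}L(\xx)^{\bar\zeta_A}e^{\varphi}$, where $\varphi$ is continuous and
$|\varphi|\le C\l(1+\log L(\xx))$. Put $\zeta=\bar\zeta_A+\varphi/(1+\log L(\xx))$. Then
\[
|\zeta-\bar\zeta_A|\le C\l,\qquad \ZZ_A=r^{2d-2X}L(\xx)^\zeta(1+O(\l)).
\]

It remains to absorb the last terms of \eqref{almost}. Let $M$ be the explicit expression in
\eqref{mainS} or \eqref{mainO}, with all the $R$'s set to zero. Let $\Phi_1$ be the coefficient of
$R_2$ or $R_\alpha$ there, and $\Phi_2$ that of $\tilde R_\alpha$ (zero if absent). Let $\Omega$ denote
the correlation. By \eqref{free1} and \eqref{free2}, $\Omega^0-M^0=O(r^{-2d-1})$, and this will be
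the additive error in the Theorem. We claim that
\begin{equation}\label{claim}
\Xi:=\Omega-M-(\Omega^0-M^0)\quad\text{satisfies}\quad
|\Xi|\le C\l\log(1/\l)\,(|\Phi_1|+|\Phi_2|).
\end{equation}
For $r\ge\l^{-10}$ this follows from \eqref{almost}, since
$r^{-2d-1/5}\le\l r^{-2d-1/10}\le C\l|\Phi_1|$. For $r\le\l^{-10}$, $|\Phi_1|$ is comparable to
$r^{-2d}$. In this range $M-M^0$ is $O(\l r^{-2d}\log r)$, and so is $\Omega-\Omega^0$, by
\eqref{series} and the second bound of Lemma \ref{l:ins}. This proves \eqref{claim}.

We now take as the two remainders $\Xi\,\Phi_i/(\Phi_1^2+\Phi_2^2)$, $i=1,2$. They give
\eqref{mainS} and \eqref{mainO}, and they are $O(\l\log(1/\l))$. They are continuous because
$\Omega$ is. Indeed $\Omega$ is continuous in $(\l,p_F)$ by \S\ref{s:lim}. It is uniformly
Lipschitz in $x_0$, because the commutator of $H$ with a local observable is bounded. It has
no jump at $x_0=0$ when $|x|\ge2$.

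\subsection{Calculation of $p_F(\bar\mu,\l)$}

Let $I$ contain $\arccos\bar\mu$ in its interior. The function $\nu(\l,p)$ is real, jointly
continuous and $O(\l)$. By the intermediate value theorem, the equation
\[
\bar\mu=\cos p+\nu(\l,p)
\]
has a solution in $I$ for small $\l\ge0$. Every solution is $\arccos\bar\mu+O(\l)$.

Two solutions $p\ne p'$ would describe the same Hamiltonian, hence the same $S_2$. By
\eqref{almost}, for large $x$ the sign of $-S_2(x,0)$ is that of $\sin px+O(\l)$, and also that of
$\sin p'x+O(\l)$. Since $0<|p-p'|\le C\l$, there are arbitrarily large integers $x$ with
$(p-p')x=\pi+O(\l)$ modulo $2\pi$. Replacing $x$ by $x+1$ if necessary, we may assume that
$|\sin px|\ge\frac12\sin p$. But $\sin p'x=-\sin px+O(\l)$, a contradiction.

So the solution is unique. By compactness of $I$ it is continuous in $(\bar\mu,\l)$. Inserting
it in the results of \S\ref{s:lim} and \S\ref{s:asy} proves the first part of the Theorem.

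\subsection{Borel summability}

Fix $p_F$, and let $\mathcal F=\sum_ns_n$ be one of $E$, $S_2(\xx)$, $\Omega_\alpha(\xx)$, $\nu$. In the
last case the sum has only the term $s_0=\nu$. Let $\mathcal F_N=\sum_{n\le N}s_n$ be evaluated on the
trajectory with $w_N=0$. It is holomorphic in $D_N$.

Each $s_n$ is a holomorphic function of $w_n$ in the unit disc, bounded by \eqref{sn}. So
Lemma \ref{l:nu} and Cauchy's estimate give
\[
|\mathcal F_{N}-\mathcal F_{N-1}|\le C\sum_{n\le N}2^{-n}3^{n-N}\le C2^{-N}\qquad\text{in }D_N .
\]
In the same way $\mathcal F_N\to\mathcal F$ uniformly in $D_{2\e,\delta/2}$. There is $\e'>0$ such that $D_N$
contains the disc of radius $\e'/(N+1)$ around every point of $\bar D_{\e,\delta}$. Hence
$\mathcal F$ is analytic in $D_{\e,\delta}$, all its derivatives are continuous in the closure, and
\[
|\mathcal F^{(k)}(\l)|\le C\,k!\sum_N2^{-N}\big((N+1)/\e'\big)^k\le C^{k+1}(k!)^2 .
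\]
Watson's theorem \cite{Hardy} states that a function which is analytic in a sector of opening
larger than $\pi$, and whose Taylor remainders of order $k$ at the vertex are bounded by
$C^{k+1}k!\,|\l|^k$, is the Borel sum of its Taylor series. It applies here, and the proof of
Theorem \ref{th} is complete. \qed

\appendix
\section{Proof of Lemma \ref{l:tree}}\label{a:tree}

For (a), choose which fields of a monomial stay external. The others give a determinant,
which costs $\vr$ per field, and the binomial formula gives the claim.

For the rest we use the Brydges--Battle--Federbush formula \cite{Br,Le,GMR}. It writes the
truncated expectation of $n$ even monomials as a sum over
\begin{itemize}
\item a tree on $\{1,\dots,n\}$;
\item for each line of the tree, one field in each of its two end monomials, all these
fields being distinct;
\item a subset of the other fields, which stay external.
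\end{itemize}
Up to a sign, the summand is the product of the external fields, of the covariances along
the tree, and of $\int dP(t)\det(t_{ii'}\G(y-y'))$. The determinant runs over the fields still
left, with $y$ in monomial $i$ and $y'$ in monomial $i'$. The probability measure $P$ is
supported on Gram matrices $t$ of unit vectors.

The weight of a configuration is at most the product of the weights of its monomials and of
its tree lines. We root the tree at the fixed point and integrate from the leaves. Each line
costs $CB$. A vertex of degree $d_i$ in the tree contributes at most
\[
\sum_l\frac{l!}{(l-d_i)!}(R+\vr)^{l-d_i}\|V_l\|_{1,q}\le d_i!\,\|V\|_{R+2\vr,q}.
\]
There are $(n-2)!/\prod_i(d_i-1)!$ trees with given degrees. So the sum of $\prod_id_i!$ over all
trees is at most $n!\,8^n$, which proves (b).

For (c), replace one or two of the $n$ potentials by insertions. With one insertion, root the
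tree at it. With two, the product of the weights dominates $(1+|y-y'|)^q$. Bound one line on
the path between the insertions by its weighted supremum, and root the two remaining subtrees
at the insertions.

On the torus the same proofs apply. Unfolding the tree lines to the plane shows that
$\EE_{\G^{\rm per}}(V^{\rm per})$ is the periodization of the plane series, with $\G^{\rm per}$ in
place of $\G$ in the determinants only. We have
$|\G^{\rm per}(y)-\G(y)|\le C\ell^{-3}(1+|y|)^3$, by decay for $|y|\le\ell/2$ and by boundedness
otherwise. The segment from $\G$ to $\G^{\rm per}$ has determinant bound $\sqrt2\vr$.
Differentiating along it, a determinant of size $k$ changes by at most
\[
C\ell^{-3}(1+{\rm diam})^3k^2(\sqrt2\vr)^{2k}\le C\ell^{-3}(1+{\rm diam})^3(3\vr)^{2k}.
\]
The weights of $V$ and of the tree lines absorb the diameter. This proves (d). \qed

\section{Proof of Lemma \ref{l:low}}\label{a:low}

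Write $\CC=\chi/D$ and $\CC_<=\chi_</D$. In Wick coordinates and before the dilation, the second
order term of the step at $W=u\cdot F$ is $-\frac12[W,W]$. The first order correction to an
insertion $O$ is $-[W,O]$. Here $[\cdot,\cdot]$ is the sum of all contractions between the two
factors with covariance $\CC$, minus the same sum with $\CC_<$. By Lemma \ref{l:step}(b,c),
$r_*=O(|u|^2)$ does not contribute at these orders. So we only need the local parts of these
two expressions.

By rotational covariance, $\CC_\o(y)=\phi(|y|)/[2\pi(y_0+i\o y_1)]$, with $\phi(0)=0$ and
$\phi(\infty)=1$. For $\CC_<$ one has $\phi(|y|/\g)$ instead. Moreover
$\int_0^\infty[\phi(t)^k-\phi(t/\g)^k]\,dt/t=\log\g$. Writing $\int'$ for the integral of a product
minus that of the same product with $\CC_<$, we get
\[
\int'\CC_\o\CC_{\o'}=\frac a2\,\delta_{\o,-\o'},\qquad
\int'(y_0,y_1)\,\CC_+\CC_-^2=\frac{\log\g}{8\pi^2}\,(1,i),\qquad
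\int'(y_0,y_1)\,\CC_+^3=0 .
\]
Terms with a $u_v$ vertex do not contribute. Either they contain the factor $\CC-\CC_<$ at a
momentum near $0$, where it vanishes, or they are tadpoles, which vanish by oddness. Terms with
a $u_4$ vertex do not contribute either, because their lines all have the same $\o$.

\medskip\noindent{\bf Four legs.} The remaining interaction is
$u_c\,1\otimes1-\frac g2\sum_i\sigma^{(i)}\otimes\sigma^{(i)}$, where $M\otimes N$ stands for
$\int(\psi^+_+M\psi^-_+)(\psi^+_-N\psi^-_-)$. One contraction between $\psi^+M\psi^-$ at $y$ and
$\psi^+M'\psi^-$ at $0$ has local part $\CC(y)\,\psi^+(MM'-M'M)\psi^-$. So a pair of vertices
contributes $\frac a2(MM'-M'M)\otimes(NN'-N'N)$. For the Pauli matrices, the sum of these
products of commutators is $-8\sum_i\sigma^{(i)}\otimes\sigma^{(i)}$. Therefore $-\frac g2$ changes by
$-\frac12\cdot\frac a2\cdot\frac{g^2}4\cdot(-8)=\frac a2g^2$, while $u_c$ and $u_4$ do not change.

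\medskip\noindent{\bf Two legs.} The three-line graph has a kernel proportional to
$\CC_\o\CC_{-\o}^2$. Its first order Taylor term is proportional to $D_\o$, so $u_v$ does not change.
For $g=0$ the kernel is $-2u_c^2\CC_\o\CC_{-\o}^2$, minus the same with $\CC_<$. This gives
$z_*=2u_c^2\log\g/(8\pi^2)+O(|u|^3)$.

\medskip\noindent{\bf Bilinear insertions.} A contraction with $\psi^+M\psi^-$ at $y$ acts on the
fields at $0$ as $\CC(y)$ times the derivation $\hat M$, defined by $\psi^+\mapsto\psi^+M$ and
$\psi^-\mapsto-M\psi^-$. So the first order correction is
\[
-\frac a2\Big(u_c\,\hat1_+\hat1_--\frac g2\sum_i\hat\sigma^{(i)}_+\hat\sigma^{(i)}_-\Big)O_A .
\]
It vanishes if the two fields have the same $\o$. Otherwise $\hat1_+\hat1_-$ equals $-1$ on
particle-hole pairs and $+1$ on Cooper pairs, and $\sum_i\hat\sigma^{(i)}_+\hat\sigma^{(i)}_-$ equals
$-3$ on singlets and $1$ on triplets. This gives the table of \S\ref{s:beta}.

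\medskip\noindent{\bf Fields.} Consider the one-leg part of $\MM(W_*,0)^n\psi(0)$. In every
nontrivial graph, the inserted field is joined by a line $\G$ to a translation invariant two-leg
subgraph. That line carries the external momentum, and $\G(k=0)=0$. The local part is
therefore $(1+z_*)^{-n/2}\psi(0)$ for every $n$. Hence $\theta_A=(1+z_*)^{-1/2}$. \qed

\end{document}
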